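\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mtt}[1]{\mathtt{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\ii}{\mathtt{i}}
\newcommand{\jj}{\mathtt{j}}
\newcommand{\Bad}{\mathbf{Bad}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Badly approximable points on overlapping non-linear carpets]{Badly approximable points \\ on overlapping non-linear carpets and sponges}
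\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the badly approximable points have full Hausdorff dimension in every planar non-linear carpet which cannot be mapped into a line by a smooth change of each coordinate, and in every analytic carpet which is not contained in a line. Arbitrary overlaps are allowed, and countably many weights may be imposed at once. This removes the separation hypothesis from a theorem of Anttila--Fraser--Koivusalo and relaxes their hypothesis on rows and columns. In each dimension $d\geq3$ we prove the same result under the coordinate open set condition, and show that it is false without separation. We also obtain the variational principle for the Hausdorff dimension of all non-linear carpets.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dirichlet's theorem guarantees a certain rate of rational approximation at every point of $\R^d$, and a point is \emph{badly approximable} if this rate is optimal there up to a constant. More generally, given a \emph{weight} $\mb w=(w_1,\dots,w_d)$, with positive entries summing to $1$, let
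\[
\Bad(\mb w)=\Big\{x\in\R^d\colon \inf_{q\in\N}\max_{k}q^{w_k}\|qx_k\|_{\Z}>0\Big\},
\]
where $\|\cdot\|_\Z$ is the distance to the nearest integer. Equal weights give the classical set $\Bad_d$. By Khintchine's transference principle \cite[Chapter V]{Cassels},
\begin{equation}\label{eq:dual}
x\in\Bad_d\iff \inf_{\mb a\in\Z^d\setminus\{0\}}|\mb a|^d\|\mb a\cdot x\|_\Z>0.
\end{equation}
In particular, $\Bad_d$ misses every rational hyperplane. For a dynamically defined fractal $X$ which is free of obstructions of this kind, one hopes that
\begin{equation}\label{eq:full}
\dimh (X\cap\Bad_d)=\dimh X.
\end{equation}

This is known for suitable Ahlfors regular sets \cite{KW05,Fishman} and, by work of Das, Fishman, Simmons and Urba\'nski \cite{DFSU}, for many self-affine carpets with a grid structure. For the corresponding sponges in higher dimensions, \cite{DFSU} gives the dynamical dimension as a lower bound, and this can be smaller than the Hausdorff dimension \cite{DS}. The weighted problem is harder, even in the absence of a fractal. The non-emptiness of $\Bad(\frac13,\frac23)\cap\Bad(\frac23,\frac13)$ was Schmidt's conjecture, proved in \cite{BPV}. The sets $\Bad(\mb w)$ are now known to be winning in $\R^d$ \cite{An,BNY21} and on non-degenerate analytic curves and manifolds \cite{BNY22,DattaShao}.

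The first non-linear non-conformal examples of \eqref{eq:full} are due to Anttila, Fraser and Koivusalo \cite[Theorem 2.3]{AFK}. They consider \emph{non-linear carpets}, which are generated by maps of the form $(x,y)\mapsto(f(x),g(y))$, and make two assumptions. Both coordinate systems must satisfy the open set condition, and some column and some row must each contain two maps. The first assumption provides the grid on which their dimension theory rests. The second provides hyperplane diffuse subsets, on which Schmidt's game can be played. They ask whether the second can be weakened to the requirement that $X$ is not contained in a line, and point out that diffuse subsets need not exist in that generality. This suggests the following problem.

\begin{ques}\label{ques}
Does \eqref{eq:full} hold for every non-linear carpet which is not contained in a line, with no separation assumption? What happens in higher dimensions?
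\end{ques}

In the plane, we show that the answer is positive for analytic carpets. For smooth carpets it is negative as stated, but it becomes positive once the hypothesis is made invariant under changes of the two coordinates. In dimension $d\geq3$ the same results hold under the coordinate open set condition, but separation can no longer be dropped. See Theorems \ref{thm:bad}, \ref{thm:sponge} and \ref{thm:counter}.

\section{Non-linear carpets and sponges}

Let $d\geq2$ and let $\Lambda$ be a finite set. For $i\in\Lambda$ and $1\leq k\leq d$, let $f_{i,k}\colon[0,1]\to[0,1]$ be $C^{1+\alpha}$ for some $\alpha>0$, with $0<|f_{i,k}'|<1$. The maps
\[
S_i(x)=(f_{i,1}(x_1),\dots,f_{i,d}(x_d))
\]
form an iterated function system (IFS). We call its attractor $X=\bigcup_iS_i(X)$ a \emph{non-linear sponge}, or a \emph{non-linear carpet} if $d=2$. The sponge is \emph{analytic} if every $f_{i,k}$ is real analytic on a neighbourhood of $[0,1]$. It satisfies the \emph{coordinate OSC} if for each $k$ there is a non-empty open set $U\subset[0,1]$ whose images under the distinct maps in $\{f_{i,k}\colon i\in\Lambda\}$ are disjoint subsets of $U$.

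We say that $X$ is \emph{flat} if there are $C^{1+\alpha}$ functions $\psi_k\colon[0,1]\to\R$ with non-vanishing derivatives such that $\psi(x)=(\psi_1(x_1),\dots,\psi_d(x_d))$ maps $X$ into an affine hyperplane. Thus a flat carpet lies on a horizontal line, on a vertical line, or on the graph of a $C^{1+\alpha}$ function with non-vanishing derivative. We say that $X$ is \emph{non-degenerate} if at least one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is not flat;
\item[(b)] $X$ is analytic and is not contained in an affine hyperplane.
\end{enumerate}

\subsection{Main results}
Let $\Sigma=\Lambda^\N$, let $\sigma$ be the left shift, and let $\pi(\omega)=\lim_nS_{\omega_1}\circ\dots\circ S_{\omega_n}(0)$. We begin with the dimension of the carpet itself.

\begin{theorem}\label{thm:vp}
Every non-linear carpet $X$ satisfies
\[
\dimh X=\sup\{\dimh\pi_*\nu\colon\nu\text{ is an ergodic $\sigma$-invariant probability measure}\}.
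\]
\end{theorem}

Under the coordinate OSC this is \cite[Theorem 2.1]{AFK}, which builds on \cite{GP,Baranski}. The recent dimension formula of Li, Pan, Tong and Xu \cite{LPTX} for non-linear planar systems needs strong separation and an irreducibility condition, so it does not apply here. Our proof uses no dimension formula. It extracts subsystems with uniform columns, in the spirit of \cite{FJS}, directly from a Frostman measure. These subsystems also drive our main result.

\begin{theorem}\label{thm:bad}
If $X$ is a non-degenerate non-linear carpet and $\mathcal W$ is a countable set of weights, then
\begin{equation}\label{eq:main}
\dimh\Big(X\cap\bigcap_{\mb w\in\mathcal W}\Bad(\mb w)\Big)=\dimh X.
\end{equation}
In particular, $\dimh(X\cap\Bad_2)=\dimh X$.
\end{theorem}

The carpets in \cite[Theorem 2.3]{AFK} are not flat, see Remark \ref{rem:compare}, so that theorem is a special case. We avoid hyperplane diffuseness by playing Schmidt's game with cylinders in place of balls. The Diophantine part of the argument, Theorem \ref{thm:win}, holds in every dimension and needs no separation. It also gives the next result, which includes sponges for which the variational principle fails.

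\begin{theorem}\label{thm:sponge}
If $X\subset\R^d$ is a non-degenerate non-linear sponge which satisfies the coordinate OSC, then \eqref{eq:main} holds for every countable set of weights $\mathcal W$.
\end{theorem}

Our last result shows that neither analyticity in (b) nor separation in Theorem \ref{thm:sponge} can be omitted.

\begin{theorem}\label{thm:counter}
\leavevmode
\begin{enumerate}
\item There is a $C^\infty$ non-linear carpet $X$ of positive dimension, satisfying the coordinate OSC, such that no non-empty relatively open subset of $X$ lies on a line, and yet $X\cap\Bad_2=\emptyset$.
\item For every $d\geq3$ there is a non-linear sponge $X\subset\R^d$ which is not flat and satisfies
\[
\dimh(X\cap\Bad_d)<\dimh X.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Condition (a) is the weakest possible hypothesis which is invariant under coordinatewise $C^{1+\alpha}$ conjugacy. Indeed, if $X$ is flat, then after composing each $\psi_k$ with an affine map we may assume that $\psi(X)$ lies in a rational hyperplane, and then $\psi(X)$ misses $\Bad_d$.

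The sponges in Theorem \ref{thm:counter}(2) are $C^{1+\alpha}$ for a small $\alpha$. We do not decide whether there are analytic examples.
\end{remark}

\section{Symbolic spaces}

For a finite word $\ii=i_1\cdots i_n$, write $|\ii|=n$, $S_\ii=S_{i_1}\circ\dots\circ S_{i_n}$ and $X_\ii=S_\ii(X)$. We call the sets $X_\ii$ \emph{cylinders}. Define $f_{\ii,k}$ in the same way and let $r_k(\ii)=\max_{[0,1]}|f'_{\ii,k}|$. The first $n$ letters of a sequence $\omega$ form the word $\omega|_n$. The symbols $\lesssim$ and $\asymp$ indicate inequalities up to multiplicative constants. We use the standard bounded distortion estimates, see for example \cite{MU}.

\begin{lemma}\label{lem:bd}
There is $0<c\leq1$ such that for all words $\ii,\jj$, all $k$ and all $x,y\in[0,1]$,
\begin{gather*}
|f_{\ii,k}'(x)|\geq c\,r_k(\ii),\qquad |f_{\ii,k}'(x)-f_{\ii,k}'(y)|\leq c^{-1}r_k(\ii)|x-y|^\alpha,\\
c\,r_k(\ii)r_k(\jj)\leq r_k(\ii\jj)\leq r_k(\ii)r_k(\jj).
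\end{gather*}
In the analytic case, all the maps $f_{\ii,k}$ extend holomorphically to one complex neighbourhood of $[0,1]$, on which $|f_{\ii,k}'|\asymp r_k(\ii)$.
\end{lemma}

\subsection{Widths of cylinders}
Cylinders may be extremely eccentric. The next proposition says that their width in any given direction nevertheless decays at a controlled rate. It is the only place where non-degeneracy is used.

\begin{proposition}\label{prop:width}
If $X$ is a non-degenerate sponge, then there are a word $\mtt a$ and constants $C\geq1$ and $\kappa,\lambda\in(0,1)$ such that
\[
0<C^{-1}\kappa^{|\jj|}\diam\ell(X_{\mtt a\ii})\leq\diam\ell(X_{\mtt a\ii\jj})\leq C\lambda^{|\jj|}\diam\ell(X_{\mtt a\ii})
\]
for all words $\ii,\jj$ and all non-constant affine functions $\ell(x)=a_0+\sum_ka_kx_k$.
\end{proposition}

\begin{proof}[Proof in case \textup{(a)}]
By Lemma \ref{lem:bd} it suffices to show that $\diam\ell(X_\ii)\asymp T$, where $T=\max_{k\geq1}|a_k|r_k(\ii)$. Up to an additive constant, $T^{-1}\ell(S_\ii x)$ equals $\sum_kb_k\psi_k(x_k)$, where $\max_k|b_k|=1$ and $\psi_k=(f_{\ii,k}-f_{\ii,k}(0))/r_k(\ii)$. The upper bound follows. If the lower bound failed, then Lemma \ref{lem:bd} and the Arzel\`a--Ascoli theorem would give a limit $\sum_kb_k\psi_k(x_k)$ which is constant on $X$, with $\max_k|b_k|=1$, $\psi_k\in C^{1+\alpha}$ and $|\psi_k'|\geq c$. Then $X$ would be flat.
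\end{proof}

\begin{proof}[Proof in case \textup{(b)}]
Let $p$ be the least dimension of a real analytic submanifold of $\R^d$ which contains a cylinder. Since $X$ is not a point, $1\leq p\leq d$. After permuting coordinates, some cylinder $X_{\mtt b}$ lies in $h(D)$, where $D\subset\R^p$ is an open cube, $h=(h_1,\dots,h_d)$ is analytic near $\overline D$, and $h_k(u)=u_k$ for $k\leq p$. In this proof, $\ii$ denotes a word beginning with $\mtt b$, and $X_\ii'$ is the projection of $X_\ii$ to the first $p$ coordinates. We have the following uniqueness principle.
\begin{itemize}
\item[$(*)$] An analytic function on a connected open neighbourhood of $X_\ii'$ which vanishes on $X_\ii'$ vanishes identically.
\end{itemize}
Otherwise, take a point of $X_\ii'$ at which the order of vanishing is least, say $n$. Some derivative of order $n-1$ vanishes on $X_\ii'$ and has non-zero gradient at this point. A smaller cylinder then lies in an analytic submanifold of dimension $p-1$, which is a contradiction.

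\emph{Step 1: grouping the coordinates.} Write $k\sim l$ if $r_k(\jj)\asymp r_l(\jj)$ uniformly over all words $\jj$. Apply $(*)$ to the product of those $\partial_kh_l$ which are not identically zero. It shows that, after extending $\mtt b$ and shrinking $D$, none of them has a zero in $\overline D$. Since $S_\ii(X_{\mtt b})\subset X_{\mtt b}$, the identity
\[
f_{\ii,l}(h_l(u))=h_l(f_{\ii,1}(u_1),\dots,f_{\ii,p}(u_p))
\]
holds on $X_{\mtt b}'$, and by $(*)$ it holds near each point of $X_{\mtt b}'$. Differentiating in $u_k$ gives $r_l(\ii)\asymp r_k(\ii)$ whenever $\partial_kh_l\not\equiv0$. Hence $h_l$ depends only on the variables $u_k$ with $k\sim l$.

\emph{Step 2: the functions $1,h_1,\dots,h_d$ are linearly independent.} Suppose that $\ell\circ h\equiv0$, and let $\ii$ be long. By Step 1 and Taylor's theorem, $h_l$ maps the convex hull of $X_\ii'$ into an $O(r_l(\ii)^2)$-neighbourhood of $f_{\ii,l}([0,1])$. By Lemma \ref{lem:bd}, $f_{\ii,l}^{-1}$ is analytic on a neighbourhood of this interval of radius comparable to $r_l(\ii)$. So $\ell\circ S_\ii^{-1}\circ h$ is analytic near the convex hull of $X_\ii'$. It vanishes on $X'_{\ii\mtt b}$, and therefore, by $(*)$, on $X_\ii'$. This says that $\ell$ vanishes on $X$, so $\ell=0$.

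\emph{Step 3: computing the width.} Let $J$ be an equivalence class of $\sim$. By Step 2 and compactness, there is $R\in\N$ such that, for all coefficients $a_l$ and at every point of $\overline D$, some derivative of $\sum_{l\in J}a_lh_l$ of order between $1$ and $R$ has modulus $\gtrsim\max_{l\in J}|a_l|$. We take the same $R$ for all classes. Different classes involve disjoint sets of variables, so for $u\in X_\ii'$,
\[
T(\ii,u)\coloneqq\max_{1\leq|\beta|\leq R}|\partial^\beta(\ell\circ h)(u)|\prod_{k\leq p}r_k(\ii)^{\beta_k}\gtrsim\max_{l\geq1}|a_l|r_l(\ii)^R.
\]
On $X_\ii'$, the function $\ell\circ h$ differs from its Taylor polynomial of degree $R$ at $u$ by $O(\max_l|a_l|r_l(\ii)^{R+1})$. Thus, for $x\in X$,
\[
\frac{\ell(S_\ii x)-\ell(h(u))}{T(\ii,u)}=P(\psi_1(x_1),\dots,\psi_p(x_p))+O\big(\max_lr_l(\ii)\big).
\]
Here $\psi_k=(f_{\ii,k}-u_k)/r_k(\ii)$, and $P$ is a polynomial of degree at most $R$, without constant term, whose largest coefficient has modulus $\asymp1$. By Montel's theorem, any sequence of such $P$ and $\psi_k$ has a convergent subsequence. In the limit $P$ is non-constant and the $\psi_k$ are analytic with non-vanishing derivatives, so the composition is non-constant on $X'_{\mtt b}$ by $(*)$. It follows that $\diam\ell(X_\ii)\asymp T(\ii,u)$ for all long enough $\ii$, uniformly in $\ell$ and $u\in X_\ii'$.

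Finally, for $u\in X'_{\ii\jj}$ we have $\min_kr_k(\jj)^R\lesssim T(\ii\jj,u)/T(\ii,u)\leq\max_kr_k(\jj)$. Any long enough word $\mtt a$ beginning with $\mtt b$ therefore has the required property.
\end{proof}

\subsection{Schmidt's game on words}
Fix $m,L\in\N$ and an initial word. In each round, Alice appends exactly $m$ letters and then Bob appends at most $L$ letters. A set $E\subset\Sigma$ is \emph{$m$-winning} if, for every $L$ and every initial word, Alice can force the resulting sequence to lie in $E$. This is a symbolic form of Schmidt's game \cite{Schmidt}; compare also the modified games of \cite{KW10}. As in \cite{Schmidt}, a countable intersection of $m$-winning sets $E_1,E_2,\dots$ is $m$-winning. Alice devotes the rounds congruent to $2^{n-1}$ modulo $2^n$ to $E_n$, and regards everything played between two of them as one move of Bob.

For the rest of the section, let $X$ be non-degenerate. With the notation of Proposition \ref{prop:width}, fix $m$ such that $C\lambda^m\leq1/4$.

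\begin{theorem}\label{thm:win}
For every weight $\mb w$, the set $(S_{\mtt a}\circ\pi)^{-1}(\Bad(\mb w))$ is $m$-winning.
\end{theorem}

Write $Y_\ii=X_{\mtt a\ii}$ and $\|\ell\|_\ii=\max_{Y_\ii}|\ell|$. This is a norm on the space of affine functions. We have $\diam\ell(Y_\ii)\leq2\|\ell\|_\ii$ and $\|\ell\|_\ii\leq\|\ell\|_{\ii\jj}+\diam\ell(Y_\ii)$, so Proposition \ref{prop:width} gives
\begin{equation}\label{eq:doubling}
\|\ell\|_\ii\leq K^{|\jj|}\|\ell\|_{\ii\jj},\qquad K=1+2C/\kappa.
\end{equation}
Say that a move $\jj\in\Lambda^m$ made at position $\ii$ \emph{secures} $\ell$ if $|\ell|\geq\frac12\|\ell\|_\ii$ throughout $Y_{\ii\jj}$. Such a move always exists: by the choice of $m$, it is enough that $Y_{\ii\jj}$ contains a point at which $|\ell|=\|\ell\|_\ii$. Many functions can be handled at once by a weighting argument of Erd\H{o}s--Selfridge type \cite{ES}.

\begin{lemma}\label{lem:avoid}
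For every $L$ there are $\gamma,C_0>0$ with the following property. Suppose that Alice is to move at $\ii$, and that we are given countably many non-zero affine functions $\ell_s$ and summable masses $c_s\geq0$. Then she can ensure that every later position $\ii'$ satisfies
\[
\sum_sc_s\big(\|\ell_s\|_\ii/\|\ell_s\|_{\ii'}\big)^\gamma\leq C_0\sum_sc_s.
\]
\end{lemma}

\begin{proof}
Let $\rho=(\#\Lambda)^{-m}$. In each round Alice chooses a move which secures at least a proportion $\rho$ of the mass not yet secured. After $n$ rounds at most a proportion $(1-\rho)^n$ remains, so every function of positive mass is eventually secured. If $\ell_s$ is secured in round $n+1$, then \eqref{eq:doubling} shows that its ratio never exceeds $2K^{n(m+L)}$. We may take $C_0=\sum_{n\geq0}(1-\rho)^n(2K^{n(m+L)})^\gamma$, which is finite for small $\gamma$.
\end{proof}

\subsection{A height function on words}
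Alice will keep a height function bounded. It is modelled on that of Eskin, Margulis and Mozes \cite{EMM}, with covolumes maximised over a set as in \cite{KM}. Height functions were used in Schmidt's game by Khalil \cite{Khalil}. A thin cylinder can enter the cusp as a whole long after the time corresponding to its diameter, so our function has to account for all future times. The same need to look ahead is met by other means in \cite{BNY21,BNY22}.

Fix $\mb w$ and put $w=\min_kw_k$. Identify $\ell$ with $(a_0,\dots,a_d)\in\R^{d+1}$, and define a linear map of determinant one by
\[
g_{t,x}\ell=(e^t\ell(x),e^{-w_1t}a_1,\dots,e^{-w_dt}a_d).
\]
For a rational subspace $V\subset\R^{d+1}$, let $\mb v_V$ be the exterior product of a basis of $V\cap\Z^{d+1}$, with $\mb v_{\{0\}}=1$. Write
\[
g_{t,x}\mb v_V=\mb e_0\wedge A_V(t,x)+B_V(t),
\]
where $A_V$ and $B_V$ lie in the exterior algebra of $\mb e_0^\perp$. Here $B_V(t)$ is the image of $g_{t,x}\mb v_V$ under orthogonal projection to $\mb e_0^\perp$, so it is decomposable and independent of $x$. We have $g_{t,x'}g_{t,x}^{-1}z=z+\langle y,z\rangle\mb e_0$, where $y\in\mb e_0^\perp$ is given by $y_k=e^{(1+w_k)t}(x_k'-x_k)$. Hence
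\begin{equation}\label{eq:shear}
g_{t,x'}\mb v_V-g_{t,x}\mb v_V=\mb e_0\wedge\iota_yB_V(t),
\end{equation}
where $\iota_y$ is the interior product. If $1\leq\dim V\leq d$ and $s\geq0$, then in Euclidean norms
\begin{equation}\label{eq:flow}
|A_V(t-s,x)|\leq e^{-ws}|A_V(t,x)|,\qquad|B_V(t-s)|\leq e^s|B_V(t)|.
\end{equation}

Let $\phi_V(\ii,t)=\max_{x\in Y_\ii}|g_{t,x}\mb v_V|$. By \eqref{eq:shear}, $g_{t,x}\mb v_V$ is affine in $x$. Pairing it with a suitable unit vector gives an affine function $\ell$ such that $|\ell(x)|\leq|g_{t,x}\mb v_V|$ for all $x$ and $\|\ell\|_\ii=\phi_V(\ii,t)$. We call $\ell$ a \emph{witness} for $\phi_V(\ii,t)$.

Let $\tau(\ii)\geq0$ be the least integer $t$ such that $e^{(1+w_k)t}|x_k'-x_k|\geq1$ for some $k$ and some $x,x'\in Y_\ii$. The difference $\tau(\ii\jj)-\tau(\ii)$ is non-negative. By Proposition \ref{prop:width}, it is bounded in terms of $|\jj|$ and tends to infinity with $|\jj|$, uniformly in $\ii$.

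Put $\delta=w/(4d+4)$ and let $\eps\in(0,1)$. For an integer $t=\tau(\ii)+n$ with $n\geq0$, and for $j=\dim V$, define
\[
\Psi_V(\ii,t)=\frac{\eps^{j(d+1-j)}e^{(2j-1)\delta n}}{\phi_V(\ii,t)},\qquad\Psi(\ii,t)=\max_{1\leq\dim V\leq d}\Psi_V(\ii,t).
\]
The maximum is attained in each dimension, by discreteness. For $1\leq j\leq d$, the coordinates of $A_V(0,\cdot)$ are affine functions with integer coefficients. They are not all zero: this follows from \eqref{eq:shear} if $B_V\neq0$, and is clear otherwise. By \eqref{eq:flow}, $\phi_V(\ii,t)\geq c_\ii e^{wt}$ with $c_\ii>0$ independent of $V$. So $\Psi(\ii,t)$ decays exponentially in $t$.

The key point is that at most one subspace of each dimension matters at each time.

\begin{lemma}\label{lem:unique}
For every $\eta>0$ there is $\eps\in(0,1)$ such that, for all $\ii$, all $t=\tau(\ii)+n$ with $n\geq0$, and all distinct rational subspaces $V,W$ of equal dimension,
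\[
\min\{\Psi_V(\ii,t),\Psi_W(\ii,t)\}\leq\eta M,\quad\text{where }M=\max\{\Psi(\ii,t),\Psi(\ii,t-\lfloor n/4\rfloor),e^{-\delta n}\}.
\]
\end{lemma}

\begin{proof}
We omit the argument $(\ii,t)$. Let $s=\lfloor n/4\rfloor$, and choose $n_0$ such that $2e^{-ws/2}\leq\eta$ whenever $n\geq n_0$. If $n\geq n_0$ and $|B_V(t)|\leq e^{-n/2}\phi_V$, then \eqref{eq:flow} gives $\phi_V(\ii,t-s)\leq2e^{-ws}\phi_V$. Hence $\Psi_V\leq2e^{-ws/2}\Psi_V(\ii,t-s)\leq\eta M$. The same applies to $W$, so we may assume that
\begin{equation}\label{eq:cases}
n<n_0,\qquad\text{or}\qquad|B_V(t)|>e^{-n/2}\phi_V\ \text{ and }\ |B_W(t)|>e^{-n/2}\phi_W.
\end{equation}

Let $U=V\cap W$ and $U'=V+W$. Securing witnesses for $\phi_U$ and $\phi_{U'}$ in turn and using \eqref{eq:doubling}, we find $x\in Y_\ii$ such that $g=g_{t,x}$ satisfies $|g\mb v_U|\gtrsim\phi_U$ and $|g\mb v_{U'}|\gtrsim\phi_{U'}$. Extend an orthonormal basis of $gU$ to orthonormal bases of $gV$ and of $gW$. Let $\vartheta\leq1$ be the volume spanned by the resulting basis of $gU'$. We can write $\mb v_V=\mb v_U\wedge\mb v'$ and $\mb v_W=\mb v_U\wedge\mb v''$ with $\mb v',\mb v''$ products of integer vectors. Then $\mb v_U\wedge\mb v'\wedge\mb v''$ is a non-zero integer multiple of $\mb v_{U'}$, and so
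\[
|g\mb v_U|\,|g\mb v_{U'}|\leq\vartheta\,|g\mb v_V|\,|g\mb v_W|.
\]
The dimensions of $U$ and $U'$ are $\dim V-i$ and $\dim V+i$ for some $i\geq1$. Therefore
\begin{equation}\label{eq:submod}
\Psi_V\Psi_W\lesssim\eps^{2i^2}\vartheta\,\Psi_U\Psi_{U'}\leq\eps^2\vartheta M\Psi_{U'},
\end{equation}
where we used $\Psi_{\{0\}}=e^{-\delta n}$ in the case $U=\{0\}$.

We claim that $\vartheta\Psi_{U'}\lesssim e^{n_0/2}M$. This is clear unless $U'=\R^{d+1}$. In that case $\Psi_{U'}=e^{(2d+1)\delta n}\leq e^{n/2}M$, so it suffices to prove $\vartheta\lesssim e^{-n/2}$ under the second alternative in \eqref{eq:cases}. By the definition of $\tau$, we can choose $x'\in Y_\ii$ such that the vector $y$ in \eqref{eq:shear} has $|y|\geq e^n/2$. The orthogonal projection of $y$ onto the subspace represented by $B_V(t)$ has length $|\iota_yB_V(t)|/|B_V(t)|$. This subspace is the projection of $gV$ to $\mb e_0^\perp$, so every unit vector $z\in gV$ satisfies
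\[
|\langle y,z\rangle|\leq\frac{|\iota_yB_V(t)|}{|B_V(t)|}\leq\frac{2\phi_V}{|B_V(t)|}\leq2e^{n/2}.
\]
The same holds for $gW$. Each of the $d+1$ unit vectors defining $\vartheta$ thus has component at most $4e^{-n/2}$ in the direction of $y$, which proves the claim.

Now \eqref{eq:submod} gives $\Psi_V\Psi_W\lesssim\eps^2e^{n_0/2}M^2$, with an implied constant independent of $\eps$. It remains to take $\eps$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:win}]
Fix $L$, take $\gamma$ and $C_0$ from Lemma \ref{lem:avoid}, and set
\[
F(\ii)=\sum_{t\geq\tau(\ii)}\Psi(\ii,t)^\gamma<\infty.
\]
Alice plays in stages of $N$ rounds. Consider a stage leading from $\ii$ to $\ii'$, and put $\Delta=\tau(\ii')-\tau(\ii)$. We fix $N$ so large that $dC_0e^{-\gamma\delta\Delta}\leq1/4$ for every possible stage. This choice does not involve $\eps$. For $t\geq\tau(\ii')$ and $\dim V\geq1$,
\begin{equation}\label{eq:step}
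\Psi_V(\ii',t)\leq e^{-\delta\Delta}\,\Psi_V(\ii,t)\,\|\ell\|_\ii/\|\ell\|_{\ii'},
\end{equation}
where $\ell$ is a witness for $\phi_V(\ii,t)$.

For each $t\geq\tau(\ii)$ and $1\leq j\leq d$, choose a subspace $V_{t,j}$ maximising $\Psi_V(\ii,t)$ in dimension $j$. During the stage, Alice applies Lemma \ref{lem:avoid} to the corresponding witnesses, with masses $\Psi_{V_{t,j}}(\ii,t)^\gamma$. By \eqref{eq:step}, these subspaces contribute at most $F(\ii)/4$ to $F(\ii')$. For all other subspaces we combine \eqref{eq:step} with \eqref{eq:doubling} and Lemma \ref{lem:unique}. Since $n\mapsto n-\lfloor n/4\rfloor$ is at most two-to-one,
\[
F(\ii')\leq\tfrac14F(\ii)+\big(\eta K^{N(m+L)}\big)^\gamma\Big(3F(\ii)+\sum_{n\geq0}e^{-\gamma\delta n}\Big).
\]
For small $\eta$, and the corresponding $\eps$, this gives $F(\ii')\leq\frac12F(\ii)+1$. Hence $F$ is bounded along the positions $\ii_1,\ii_2,\dots$ at which stages end.

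Let $\omega$ be the outcome and let $x=S_{\mtt a}(\pi(\omega))$, which lies in every $Y_{\ii_n}$. We have shown that $\phi_V(\ii_n,\tau(\ii_n))$ is bounded below, uniformly in $n$ and in the subspace $V$ of dimension $d$. For $t=\tau(\ii_n)$ and $x'\in Y_{\ii_n}$, the vector $y$ in \eqref{eq:shear} is bounded, so $\phi_V(\ii_n,t)\lesssim|g_{t,x}\mb v_V|$. These times tend to infinity with bounded gaps. Thus there is $0<c_1<1$ such that $|g_{t,x}\mb v_V|\geq c_1$ for all real $t\geq0$ and all such $V$. Taking $V=(q,\mb p)^\perp$, where $(q,\mb p)\in\N\times\Z^d$ is primitive, we get
\[
\big|\big(e^{-t}q,\ e^{w_1t}(p_1-qx_1),\ \dots,\ e^{w_dt}(p_d-qx_d)\big)\big|=|g_{t,x}\mb v_V|\geq c_1.
\]
The lower bound persists for non-primitive vectors, and the choice $e^t=2q/c_1$ shows that $x\in\Bad(\mb w)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Hausdorff dimension of overlapping carpets}
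In this subsection $d=2$. Say that a word $\ii$ has \emph{type} $(p,q)$ if $2^{-p-1}<r_1(\ii)\leq2^{-p}$ and $2^{-q-1}<r_2(\ii)\leq2^{-q}$. We call $S_\ii([0,1]^2)$ its \emph{box}. The comparison of two scales in the next proof adapts an idea of McMullen \cite{McMullen}.

\begin{proposition}\label{prop:columns}
Let $X$ be a non-linear carpet, let $0<s<\dimh X$ and let $0<\rho\leq1$. After possibly exchanging the coordinates, there are positive integers $n,M,N$ and $p\leq q$, and a set $\Gamma\subset\Lambda^n$ of words of type $(p,q)$, divided into $M$ columns of $N$ words each, such that:
\begin{enumerate}
\item boxes from different columns are at horizontal distance at least $2^{-p}$;
\item boxes of different words in one column are at vertical distance at least $2^{-q}$;
\item $\dfrac{\log M}{\log(2^p/\rho)}+\dfrac{\log N}{\log(2^q/\rho)}\geq s$.
\end{enumerate}
\end{proposition}

\begin{proof}
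Let $s<s_1<s_2<\dimh X$. By Frostman's lemma there is a probability measure $\mu$ on $X$ with $\mu(B(z,r))\lesssim r^{s_2}$. For $p,q\geq1$, let $R_{p,q}(z)$ be the half-open dyadic $2^{-p}\times2^{-q}$ rectangle containing $z$. Let $R_{p,0}(z)$ be the vertical dyadic strip of width $2^{-p}$ containing $z$. In both cases put $I_{p,q}(z)=-\log_2\mu(R_{p,q}(z))$.

Let $1\leq p\leq q$. Inside a strip $R_{p,0}$, each square $R_{q,q}$ is the intersection of a strip $R_{q,0}$ and a rectangle $R_{p,q}$. Summing over the squares of positive measure,
\[
\int2^{I_{q,q}+I_{p,0}-I_{q,0}-I_{p,q}}\,d\mu=\sum_{R_{q,q}}\frac{\mu(R_{q,0})\mu(R_{p,q})}{\mu(R_{p,0})}\leq\sum_{R_{p,0}}\mu(R_{p,0})=1.
\]
Also $\mu\{I_{q,q}>3q\}\lesssim2^{-q}$. By Markov's inequality and the Borel--Cantelli lemma, for $\mu$-almost every $z$, all large $q$ and all $1\leq p\leq q$,
\begin{equation}\label{eq:info}
I_{p,q}-I_{p,0}\geq I_{q,q}-I_{q,0}-3\log_2q,\qquad s_2q-O(1)\leq I_{q,q}\leq3q.
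\end{equation}
The same is true with the coordinates exchanged. Fix a point $z=\pi(\omega)$ at which both versions hold, and put $u(p)=I_{p,0}(z)/p$. This sequence is bounded. By \eqref{eq:info}, for $p\leq q$ and $q\to\infty$,
\begin{equation}\label{eq:twoscale}
D_{p,q}\coloneqq\frac{I_{p,0}}p+\frac{I_{p,q}-I_{p,0}}q\geq s_2+u(p)-u(q)-o(1).
\end{equation}

Let $(p_n,q_n)$ be the type of $\omega|_n$. Both sequences are non-decreasing, have bounded increments and grow linearly. We claim that, for at least one ordering of the coordinates, there is a subsequence along which $p_n\leq q_n$ and $D_{p_n,q_n}\geq s_2-o(1)$.

Suppose first that $p_n\leq q_n$ for all large $n$. Since $I_{p,0}$ is monotone in $p$ and $p_n$ has bounded gaps, $u(p_n)\to\limsup_pu(p)$ along a subsequence. There $u(p_n)-u(q_n)\geq-o(1)$, and \eqref{eq:twoscale} gives the claim. The case where $q_n\leq p_n$ for all large $n$ is symmetric. In the remaining case $q_n-p_n$ changes sign infinitely often, so $0\leq q_n-p_n\leq O(1)$ along a subsequence. There $D_{p_n,q_n}\geq I_{p_n,q_n}/q_n\geq I_{p_n,p_n}/q_n\geq s_2-o(1)$. This proves the claim.

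Now consider an ordering of the coordinates and integers $1\leq p\leq q$ and $0\leq A\leq B\leq3q$ with
\begin{equation}\label{eq:AB}
A/p+(B-A)/q>s_1.
\end{equation}
For $n\in\N$, let $Z$ be the set of points which lie in a cylinder of length $n$ and type $(p,q)$ and satisfy $\lfloor I_{p,0}\rfloor=A$ and $\lfloor I_{p,q}\rfloor=B$. For each $n$ there are $O(n^4)$ non-empty sets of this kind. By the claim, almost every point lies in one of them for infinitely many $n$. The Borel--Cantelli lemma therefore provides arbitrarily large $n$ for which one of them has $\mu(Z)\geq n^{-6}$.

The strips $R_{p,0}$ in which $Z$ has relative measure at least $n^{-6}/2$ carry mass at least $n^{-6}/2$. Each has mass in $(2^{-A-1},2^{-A}]$, and each rectangle $R_{p,q}$ meeting $Z$ has mass at most $2^{-B}$. So there are $\gtrsim n^{-6}2^A$ such strips, and each contains $\gtrsim n^{-6}2^{B-A}$ rectangles meeting $Z$. Keep every fourth of these strips and, in each, every fourth of these rectangles. After discarding any surplus, we have $M\gtrsim n^{-6}2^A$ strips with $N\gtrsim n^{-6}2^{B-A}$ rectangles each. For each rectangle choose a word of length $n$ and type $(p,q)$ whose box meets it. Then (1) and (2) hold. Since $p,q\asymp n$, (3) follows from \eqref{eq:AB} when $n$ is large.
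\end{proof}

\begin{proposition}\label{prop:plane}
If $X$ is a non-linear carpet and $E\subset\Sigma$ is $m$-winning for some $m$, then $\dimh\pi(E)=\dimh X$.
\end{proposition}

\begin{proof}
We may assume that $\dimh X>0$. Apply Proposition \ref{prop:columns} with $0<s<\dimh X$ and $\rho=\frac c2(\min_{i,k,x}|f_{i,k}'(x)|)^m$. Starting from the empty word, let Alice follow a winning strategy for $L=n$, and let Bob play independent uniformly distributed elements of $\Gamma$. The projection of the outcome has a law $\mu$ supported on a compact subset of $\pi(E)$.

Let $\jj$ be the position just before Bob's $k$th move. By the chain rule and Lemma \ref{lem:bd}, we have $2^{-p}|f_{\jj,1}'|\geq(\rho2^{-p})^k$ and $2^{-q}|f_{\jj,2}'|\geq(\rho2^{-q})^k$. Let $U$ be a set of diameter $0<r<1$. Given $\jj$, the probability that the box obtained after Bob's move meets $U$ is at most $1/M$ if $(\rho2^{-p})^k>r$. It is at most $1/(MN)$ if also $(\rho2^{-q})^k>r$. Multiplying over $k$,
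\[
\mu(U)\leq M^{1-\frac{\log(1/r)}{\log(2^p/\rho)}}N^{1-\frac{\log(1/r)}{\log(2^q/\rho)}}\leq MNr^s.
\]
The mass distribution principle gives $\dimh\pi(E)\geq s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vp}]
Let $0<s<\dimh X$. The preceding argument with $m=0$ shows that the uniform Bernoulli measure $\nu$ on $\Gamma^\N\subset\Sigma$ has $\dimh\pi_*\nu\geq s$. Since $\nu$ is invariant and ergodic for $\sigma^n$, the average $\frac1n\sum_{k=0}^{n-1}\sigma^k_*\nu$ is invariant and ergodic for $\sigma$. Its projection is a finite convex combination of bi-Lipschitz images of $\pi_*\nu$, so it has dimension at least $s$. The opposite inequality is trivial.
\end{proof}

\subsection{Badly approximable points on carpets and sponges}
The coordinate OSC enters only through the following standard consequence. Fix a coordinate, and consider words $\mtt u$ over the alphabet of distinct maps in that coordinate. Call $\mtt u$ an \emph{$r$-word} if $\max|f_{\mtt u}'|\leq r$ and no proper prefix has this property. The sets $f_{\mtt u}(U)$ given by the $r$-words are disjoint and have length $\asymp r$. So an interval of length $r$ meets $f_{\mtt u}([0,1])$ for only boundedly many $r$-words.

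\begin{proposition}\label{prop:osc}
If $X$ is a non-linear sponge which satisfies the coordinate OSC and $E\subset\Sigma$ is $m$-winning for some $m$, then $\dimh\pi(E)=\dimh X$.
\end{proposition}

\begin{proof}
Fix a large $L$ and a winning strategy from the empty word. Given $\omega\in\Sigma$, let Bob play its consecutive blocks of length $L$, and let $\Phi(\omega)\in E$ be the outcome. We recover $\omega$ from $\Phi(\omega)$ by deleting Alice's blocks, whose positions do not depend on $\omega$.

Let $G\subset\R^d$ have diameter $0<r<1$, and suppose that $\pi(\Phi(\omega))\in G$. In each coordinate, $\Phi(\omega)$ begins with one of boundedly many $r$-words. Such a word has length $O(1+\log(1/r))$, so it meets $O(1+L^{-1}\log(1/r))$ of Alice's blocks. By Lemma \ref{lem:bd}, deleting one block multiplies the derivative by at most a constant independent of $L$. Hence $\{\pi(\omega)\colon\pi(\Phi(\omega))\in G\}$ is covered by boundedly many sets of diameter $\lesssim r^{1-C_1/L}$, where $C_1$ is independent of $L$. Applying this to the members of a cover of $\pi(E)$ gives $(1-C_1/L)\dimh X\leq\dimh\pi(E)$. Now let $L\to\infty$.
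\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:bad} and \ref{thm:sponge}]
In Theorem \ref{thm:win}, neither $\mtt a$ nor $m$ depends on the weight. So $E=\bigcap_{\mb w\in\mathcal W}(S_{\mtt a}\circ\pi)^{-1}(\Bad(\mb w))$ is $m$-winning. By Proposition \ref{prop:plane} or \ref{prop:osc}, $\dimh\pi(E)=\dimh X$. The bi-Lipschitz map $S_{\mtt a}$ sends $\pi(E)$ into $X\cap\bigcap_{\mb w\in\mathcal W}\Bad(\mb w)$.
\end{proof}

\begin{remark}\label{rem:compare}
Suppose that a carpet satisfies the coordinate OSC and has two maps $(f,g_1)$ and $(f,g_2)$ in one column. Let $(x,y)\in X$ be the fixed point of the first. Then $g_2(y)\neq y$, since otherwise $y$ would lie in the intervals of unboundedly many $r$-words as $r\to0$. So $X$ has two points on a vertical line. Similarly, two maps in one row give two points on a horizontal line. A flat carpet cannot contain both kinds of pair, so Theorem \ref{thm:bad} contains \cite[Theorem 2.3]{AFK}.
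\end{remark}

\section{Flat carpets and overlapping sponges}

In this section we prove Theorem \ref{thm:counter}.

\subsection{A smooth carpet without badly approximable points}
Let $K\subset(0,1)$ be the attractor of $f_1(x)=(x+1)/5$ and $f_2(x)=(x+3)/5$. Consider the smooth functions $\varphi$ on $[0,1]$ which vanish at $0$ and $1$ and satisfy $\varphi''=0$ near $K$. Each is affine on the members of a finite cover of $K$ by arbitrarily short disjoint closed intervals, and these affine pieces can be perturbed independently. Let $\mathcal H$ be the closure of this linear space in $C^\infty[0,1]$, and write $h(x)=x+\varphi(x)$.

Let $G_n$ be the set of $\varphi\in\mathcal H$ such that for every $x\in K$ there is $\mb a\in\Z^2\setminus\{0\}$ with $|\mb a|^2\|a_1x+a_2h(x)\|_\Z<1/n$. This set is open because $K$ is compact. It is dense because the affine pieces can be given rational coefficients. Moreover, the functions in $\mathcal H$ which are affine on a given cylinder of $K$ form a proper closed subspace. By Baire's theorem there is $\varphi\in\bigcap_nG_n$ with $|\varphi'|<1/2$ which is affine on no cylinder.

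Then $h$ is a diffeomorphism of $[0,1]$, and the maps $(f_i,h\circ f_i\circ h^{-1})$ are contractions satisfying the coordinate OSC. Their attractor is the graph of $h$ over $K$. It has dimension $\log2/\log5$, none of its cylinders lies on a line, and it misses $\Bad_2$ by \eqref{eq:dual}. This proves part (1).

\subsection{A sponge with a dimension drop}
Fix $d\geq3$. We first construct a sponge $X\subset\R^3$. Its maps coincide in large groups, except on small intervals which recognise pieces of one special sequence. Along this sequence the three coordinates take turns to rest for exponentially growing periods, as in the classical examples of strict inequality in the product formula for Hausdorff dimension \cite[Chapter 7]{Falconer}. Exponentially growing cycles also underlie the dimension gap of Das and Simmons \cite{DS}. Points which eventually follow the special sequence will be well approximable, and the other points will form a set of smaller dimension.

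\subsubsection*{The special sequence}
Let $\Theta=d+2$ and $\eta=\Theta^{-4}/2$. For $k\in\{1,2,3\}$, let $R_k$ be the union of the intervals $[\Theta^j,\Theta^{j+1})$ over $j\in\Z$ with $j\equiv k\pmod3$. Let $A_k(t)$ be the Lebesgue measure of $(0,t]\setminus R_k$. Then
\begin{equation}\label{eq:A}
\textstyle\sum_kA_k(t)=2t,\qquad A_k(t)\leq(1-2\eta)t.
\end{equation}
For integers $n\geq0$, put $\lambda_k(n)=\lfloor\frac12\dist(2n,R_k)\rfloor$ and $\chi_k(n)=2n-\lambda_k(n)$. Then $n\leq\chi_k(n)\leq2n$, and the increments of $\chi_k$ lie in $\{1,2,3\}$. The interval $(\chi_k(n),2n)$ misses $R_k$, and $[n,3n]$ misses at least one of $R_1,R_2,R_3$. Hence
\begin{equation}\label{eq:lag}
A_k(\chi_k(n))=A_k(2n)-\lambda_k(n),\qquad\textstyle\sum_k\lambda_k(n)\geq\lfloor n/2\rfloor.
\end{equation}

A \emph{label} is one of the $54$ elements of $\{1,2,3\}^3\times\{\text{marked},\text{unmarked}\}$. For a word $\mtt u$ of labels, let $c_k(\mtt u)$ be the sum of their $k$th entries. Define a sequence of labels $\theta$ by requiring that $c_k(\theta|_n)=\chi_k(n)$, and that $\theta_n$ is marked exactly when $n$ is a square. The words $\theta(m,n]=\theta_{m+1}\cdots\theta_n$ are its \emph{factors}. The gaps between consecutive squares are distinct, so a factor containing two marks occurs only once in $\theta$.

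We choose a large integer $H\geq10$ depending on $d$, then a large integer $i_0$, and then a large power $Q$ of $10$. In particular, $(i,2i]$ contains two squares for every $i\geq i_0$. For $i\geq i_0$, set
\[
\mtt u_{i,k}=\theta(i,n_{i,k}],\qquad n_{i,k}=\max\{n\colon\chi_k(n)\leq(H-1)i\}\geq4i.
\]
If $\mtt u_{i',k}$ occurs in $\mtt u_{i,k}$, it does so at its own position in $\theta$. Then $i'\geq i$, and so $n_{i',k}\geq n_{i,k}$. Thus
\begin{equation}\label{eq:suffix}
\text{$\mtt u_{i',k}$ can occur in $\mtt u_{i,k}$ only as a suffix.}
\end{equation}
In particular, for fixed $k$, none of these words is a prefix of another.

\subsubsection*{The maps}
Assign the numbers $s_a\in\{0.21,0.22,\dots,0.74\}$ bijectively to the labels $a$, and let $g_{a,k}(x)=Q^{-c_k(a)}x+s_a$. For fixed $k$, the intervals $g_{a,k}([0,1])$ lie in $[0.2,0.8]$ and are at least $1/200$ apart. For a sequence of labels $\mtt a$, let $z_k(\mtt a)=\lim_ng_{\mtt a|_n,k}(0)$. Expanding in base $Q^H$, we find $b_{i,k}\in[0,1)\cap Q^{-H}\Z$ such that
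\[
z_k(\theta)\in\Z[1/Q]+\sum_{i\geq i_0}b_{i,k}Q^{-Hi}.
\]
For a \emph{digit} $v\in\{0,\dots,Q-1\}$, put $\beta_{i,k}(v)=v-b_{i,k}$ if $Hi\notin R_k$, and $\beta_{i,k}(v)=-b_{i,k}$ otherwise. Fix a smooth function $\xi\colon\R\to[0,1]$ which is supported in $(0,1)$ and equals $1$ on $[0.1,0.9]$. Define
\[
\zeta_{k,v}=\sum_{i\geq i_0}\beta_{i,k}(v)\,Q^{\chi_k(i)-Hi}\;\xi\circ g_{\mtt u_{i,k},k}^{-1}.
\]
The terms are supported in disjoint intervals, of lengths $l_i=Q^{-c_k(\mtt u_{i,k})}\geq Q^{-Hi}$. The coefficient of the $i$th term has modulus at most $Q^{1-i}l_i\leq Ql_i^{1+1/H}$. Hence $\zeta_{k,v}$ is $C^{1+1/H}$ and has $C^1$ norm $O(Q^{1-i_0})$.

Let $\Lambda$ consist of the pairs $(a,\mb v)$, where $a$ is a label and $\mb v=(v_1,v_2,v_3)$ is a triple of digits. The maps
\[
f_{(a,\mb v),k}(x)=g_{a,k}\big(x+\zeta_{k,v_k}(x)\big)
\]
define a non-linear sponge $X\subset\R^3$.

Let $\omega\in\Sigma$ have labels $\mtt a$ and digits $v_{p,k}$, $p\geq1$. A \emph{$k$-match} of $\mtt a$ is a pair $(p,i)$, with $p\geq1$ and $i\geq i_0$, such that $\sigma^p\mtt a$ begins with $\mtt u_{i,k}$. There is at most one for each $p$. The match is \emph{free} if $Hi\notin R_k$. It \emph{ends} at $p'=p+|\mtt u_{i,k}|$, and its \emph{depth} is
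\begin{equation}\label{eq:depth}
D(p,i)=c_k(\mtt a|_p)+Hi-\chi_k(i)\geq c_k(\mtt a|_{p'})+i.
\end{equation}

\begin{lemma}\label{lem:formula}
The $k$th coordinate of $\pi(\omega)$ is
\[
x_k(\omega)=z_k(\mtt a)+\sum_{k\text{-matches }(p,i)}\beta_{i,k}(v_{p,k})\,Q^{-D(p,i)}.
\]
\end{lemma}

\begin{proof}
Define $x_k(\omega)$ by this formula. Fix $\mtt u=\mtt u_{i,k}$, and let $n$ be the length of the longest common prefix of $\mtt a$ and $\mtt u$. By \eqref{eq:suffix}, no $k$-match ends before $n$. So \eqref{eq:depth} gives
\[
|x_k(\omega)-z_k(\mtt a)|\leq\sum_{i'\geq i_0}\sum_{p'\geq n}Q^{1-i'-c_k(\mtt a|_{p'})}<\tfrac1{200}Q^{-c_k(\mtt a|_n)}.
\]
In particular $x_k(\omega)\in[0,1]$. Moreover, $g_{\mtt u,k}^{-1}(x_k(\omega))$ lies in $[0.1,0.9]$ if $\mtt a$ begins with $\mtt u$, and lies outside $[0,1]$ otherwise. The value of $\xi$ there is $1$ or $0$, respectively. Applying this to $\sigma\omega$ gives $x_k(\omega)=f_{\omega_1,k}(x_k(\sigma\omega))$, and this recursion characterises the coordinates of $\pi$.
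\end{proof}

\subsubsection*{Points which follow the special sequence}
The $k$-matches of $\theta$ are the pairs $(i,i)$, and they have depth $Hi$. By Lemma \ref{lem:formula}, $X$ contains a translate of $Z_1\times Z_2\times Z_3$, where
\[
Z_k=\Big\{\sum_{i\geq i_0,\ Hi\notin R_k}v_iQ^{-Hi}\colon v_i\in\{0,\dots,Q-1\}\Big\}.
\]
For each $i$, exactly two coordinates receive a digit. The mass distribution principle therefore gives
\begin{equation}\label{eq:lower}
\dimh X\geq2/H.
\end{equation}

Suppose next that a tail of $\mtt a$ equals a tail of $\theta$. Then $z_1(\mtt a)\in\Z[1/Q]+Q^hz_1(\theta)$ for some $h\in\Z$. Up to finitely many exceptions, the $1$-matches of $\mtt a$ are shifted copies of those of $\theta$, with depths $Hi-h$. Lemma \ref{lem:formula} shows that $x_1(\omega)\in\Z[1/Q]+Q^hZ_1$. For large $t=\Theta^j$ with $j\equiv1\pmod3$, and $q=Q^{t-h}$, it follows that
\begin{equation}\label{eq:well}
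\|qx_1(\omega)\|_\Z\lesssim Q^{(1-\Theta)t}\asymp q^{-d-1}.
\end{equation}

\subsubsection*{The remaining points}
Let $X^*$ be the set of points $\pi(\omega)$ for which no tail of $\mtt a$ is a tail of $\theta$.

\begin{lemma}\label{lem:few}
If no tail of $\mtt a$ is a tail of $\theta$, then for infinitely many $T\in\N$ the number of free matches of depth at most $T$, summed over the three coordinates, is at most $(2-\eta/8)T/H$.
\end{lemma}

\begin{proof}
Cut $\mtt a$ into consecutive \emph{blocks} $B_1,B_2,\dots$ as follows. At each step, take the longest initial word of what remains which is a factor of $\theta$ with at least two marks. If there is no such word, take a single label. The hypothesis ensures that every block is finite.

Consider a $k$-match $(p,i)$. The first $i$ labels of this occurrence of $\mtt u_{i,k}$ contain two marks, and so do the remaining ones. If the block containing position $p+1$ also contains position $p+i$, then by maximality it contains the whole occurrence. Otherwise the next block starts by position $p+i$ and contains the rest of the occurrence. In both cases the match ends in a block $\theta(m,n]$ with $m\leq2i$, at the place corresponding to $\theta_{n_{i,k}}$. In particular, distinct $k$-matches ending in one block have distinct indices $i$.

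For an initial segment $B$ of a block, let $N_k(B)$ be the number of free $k$-matches ending in $B$. Call $B$ \emph{active} if some match, in any coordinate, ends in it. Let $B=\theta(m,n]$ be active. Every $k$-match $(p,i)$ ending in $B$ satisfies $(H-1)i\leq\chi_k(n)+3$. Thus $i=O(n/H)$ and $Hi\leq\chi_k(n)+O(n/H)$. It also follows that $m=O(n/H)$ and $n\geq i_0$. For $t\geq2$, the number of multiples of $H$ in $(0,t]\setminus R_k$ is at most $A_k(t)/H+O(\log t)$. Since $i_0$ is large in terms of $H$, we obtain, for each $k$,
\[
c_k(B)=\chi_k(n)-O(n/H),\qquad HN_k(B)\leq A_k(\chi_k(n))+O(n/H),
\]
with absolute implied constants. For large $H$, these estimates and \eqref{eq:A} give
\begin{equation}\label{eq:rate}
HN_k(B)\leq(1-\eta)c_k(B).
\end{equation}
This holds trivially if $B$ is not active.

For a whole block $B$, put $t(B)=2n$ if $B=\theta(m,n]$ is active, and $t(B)=3|B|$ otherwise. Then $t(B)\geq c_k(B)$ for each $k$, and we claim that
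\begin{equation}\label{eq:block}
\sum_k\Big(HN_k(B)+(1-\eta)\big(t(B)-c_k(B)\big)\Big)\leq(2-\eta/8)\,t(B).
\end{equation}
If $B$ is not active, the left side is at most $6(1-\eta)|B|=2(1-\eta)t(B)$. If $B$ is active, then \eqref{eq:A} and \eqref{eq:lag} bound it by
\[
4n-\eta\sum_k\lambda_k(n)+O(n/H)\leq4n-\eta n/4,
\]
again for large $H$. This proves \eqref{eq:block}.

Now let $J\in\N$ and $T=\sum_{j\leq J}t(B_j)$. By \eqref{eq:depth}, a $k$-match of depth at most $T$ ends at a position $p'$ with $c_k(\mtt a|_{p'})\leq T$. We apply \eqref{eq:rate} to the blocks after $B_J$, truncated at the last such position. This shows that $H$ times the number of free $k$-matches of depth at most $T$ is at most
\[
\sum_{j\leq J}HN_k(B_j)+(1-\eta)\Big(T-\sum_{j\leq J}c_k(B_j)\Big).
\]
Summing over $k$ and using \eqref{eq:block} gives the required bound, and $T\to\infty$ as $J\to\infty$.
\end{proof}

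\begin{proof}[Proof of Theorem \ref{thm:counter}(2)]
The word $\mtt a|_T$ determines $z_k(\mtt a)$ up to $Q^{-T}$, and it determines all matches of depth at most $T$. In Lemma \ref{lem:formula}, the deeper matches contribute at most $\sum_pQ^{1-\max\{p,T+1\}}=O(TQ^{-T})$. So $\pi(\omega)$ is determined up to $O(TQ^{-T})$ by $\mtt a|_T$ together with one digit for each free match of depth at most $T$. The points for which the bound of Lemma \ref{lem:few} holds at $T$ are therefore covered by $54^TQ^{(2-\eta/8)T/H}$ cubes of side $O(TQ^{-T})$. Every point of $X^*$ is covered for infinitely many $T$. Hence, for large $Q$,
\begin{equation}\label{eq:upper}
\dimh X^*\leq\frac{2-\eta/8}H+\frac{\log54}{\log Q}<\frac2H.
\end{equation}

Finally, $\widetilde X=X\times[0,1]^{d-3}$ is a non-linear sponge in $\R^d$, generated by using $x/2$ and $(x+1)/2$ independently in each new coordinate. It contains a product of $d$ sets with at least two points each. So does its image under any coordinatewise injective map, and hence $\widetilde X$ is not flat. By \eqref{eq:well} and \eqref{eq:dual}, $\widetilde X\cap\Bad_d\subset X^*\times[0,1]^{d-3}$. Combining \eqref{eq:lower} and \eqref{eq:upper},
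\[
\dimh(\widetilde X\cap\Bad_d)\leq\dimh X^*+d-3<\dimh X+d-3=\dimh\widetilde X.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} J.~An, \emph{2-dimensional badly approximable vectors and Schmidt's game}, Duke Math. J. 165 (2016).

\bibitem{AFK} R.~Anttila, J.~M.~Fraser and H.~Koivusalo, \emph{Badly approximable points on non-linear carpets}, arXiv:2603.11822.

\bibitem{BPV} D.~Badziahin, A.~Pollington and S.~Velani, \emph{On a problem in simultaneous Diophantine approximation: Schmidt's conjecture}, Ann. of Math. 174 (2011).

\bibitem{Baranski} K.~Bara\'nski, \emph{Hausdorff dimension of the limit sets of some planar geometric constructions}, Adv. Math. 210 (2007).

\bibitem{BNY21} V.~Beresnevich, E.~Nesharim and L.~Yang, \emph{$\Bad(\mb w)$ is hyperplane absolute winning}, Geom. Funct. Anal. 31 (2021).

\bibitem{BNY22} V.~Beresnevich, E.~Nesharim and L.~Yang, \emph{Winning property of badly approximable points on curves}, Duke Math. J. 171 (2022).

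\bibitem{Cassels} J.~W.~S.~Cassels, \emph{An Introduction to Diophantine Approximation}, Cambridge University Press, 1957.

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Badly approximable points on self-affine sponges and the lower Assouad dimension}, Ergodic Theory Dynam. Systems 39 (2019).

\bibitem{DS} T.~Das and D.~Simmons, \emph{The Hausdorff and dynamical dimensions of self-affine sponges: a dimension gap result}, Invent. Math. 210 (2017).

\bibitem{DattaShao} S.~Datta and L.~Shao, \emph{Hyperplane winning for bad in manifolds}, arXiv:2610.12037.

\bibitem{ES} P.~Erd\H{o}s and J.~L.~Selfridge, \emph{On a combinatorial game}, J. Combin. Theory Ser. A 14 (1973).

\bibitem{EMM} A.~Eskin, G.~Margulis and S.~Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998).

\bibitem{Falconer} K.~Falconer, \emph{Fractal Geometry: Mathematical Foundations and Applications}, 3rd ed., Wiley, 2014.

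\bibitem{FJS} A.~Ferguson, T.~Jordan and P.~Shmerkin, \emph{The Hausdorff dimension of the projections of self-affine carpets}, Fund. Math. 209 (2010).

\bibitem{Fishman} L.~Fishman, \emph{Schmidt's game on fractals}, Israel J. Math. 171 (2009).

\bibitem{GP} D.~Gatzouras and Y.~Peres, \emph{Invariant measures of full dimension for some expanding maps}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem{Khalil} O.~Khalil, \emph{Bounded and divergent trajectories and expanding curves on homogeneous spaces}, arXiv:1806.06832.

\bibitem{KM} D.~Kleinbock and G.~Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).

\bibitem{KW05} D.~Kleinbock and B.~Weiss, \emph{Badly approximable vectors on fractals}, Israel J. Math. 149 (2005).

\bibitem{KW10} D.~Kleinbock and B.~Weiss, \emph{Modified Schmidt games and Diophantine approximation with weights}, Adv. Math. 223 (2010).

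\bibitem{LPTX} J.~Li, W.~Pan, Y.~Tong and D.~Xu, \emph{Dimensions of surface repellers and attractors of non-linear planar IFSs}, arXiv:2608.30744.

\bibitem{MU} R.~D.~Mauldin and M.~Urba\'nski, \emph{Dimensions and measures in infinite iterated function systems}, Proc. London Math. Soc. 73 (1996).

\bibitem{McMullen} C.~McMullen, \emph{The Hausdorff dimension of general Sierpi\'nski carpets}, Nagoya Math. J. 96 (1984).

\bibitem{Schmidt} W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966).

\end{thebibliography}

\end{document}
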